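\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathscr O}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\cW}{\mathscr W}
\newcommand{\cR}{\mathcal R}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\M}{\mathsf M}
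\newcommand{\N}{\mathsf N}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\hh}{\widehat{\mathfrak h}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lExt}{\mathscr E\mathit{xt}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title[Rationality of higher rank DT and PT series]
{Rationality of higher rank DT and PT series\\ for arbitrary Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generating series of generalised Pandharipande--Thomas
invariants of a Calabi--Yau $3$-fold is a rational function, for every
positive rank and all first and second Chern classes. We deduce that the
Donaldson--Thomas series of Gieseker stable sheaves, divided by a power of
the MacMahon function, is rational whenever all its coefficients are defined
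by virtual classes. Toda proved these statements for coprime rank and degree,
a condition that excludes $c_1=0$ in every rank above one. For slope
stability we prove rationality and a functional equation with no hypothesis.
For Gieseker stability a hypothesis is necessary: if the $3$-fold has nonzero
Euler characteristic, the normalised Joyce--Song series in rank two and
degree zero is transcendental.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex projective Calabi--Yau $3$-fold $X$, with topological Euler
characteristic $e$, and an ample divisor $H$ on it. We record the class of an
object $E\in D^b(X)$ as
\[
v(E)=(r,D,\beta,k)=(\rk E,\ c_1(E),\ -\ch_2(E),\ -\chi(E)),
\]
and we call $\alpha=(r,D,\beta)$ the \emph{type} of $E$. For $r\geq1$, the
Donaldson--Thomas (DT) invariants counting Gieseker semistable sheaves of
type $\alpha$ form a Laurent series
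\[
\DT_\alpha(q)=\sum_{k\in\Z}\DT(\alpha,k)\,q^k.
\]
The coefficients are degrees of virtual classes \cite{Th} when semistable
sheaves are stable. In general they are the rational numbers defined by
Joyce--Song \cite{JS}.

In rank one, Maulik--Nekrasov--Okounkov--Pandharipande \cite{MNOP} predicted
that $\DT_\alpha(q)$ is a rational function times a power of the MacMahon
function
\[
\M(q)=\prod_{m\geq1}(1-q^m)^{-m},
\]
evaluated at $-q$. Pandharipande--Thomas (PT) predicted that the rational
factor counts stable pairs \cite{PT}. Both predictions are theorems of
Bridgeland and Toda \cite{Br1,T1,T3}. Toda \cite[Thms.~1.2 and 1.3]{T3}
extended them to higher rank, proving that
\begin{equation}\label{toda}
\DT_\alpha(q)=\M((-1)^rq)^{re}\cdot\PT_\alpha(q),\qquad
\PT_\alpha(q)\in\Q(q),
\end{equation}
under the assumption $\gcd(r,D\cdot H^2)=1$. This assumption makes every
slope semistable sheaf stable. It fails whenever $r\geq2$ and $c_1=0$.

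In this paper we settle the rationality problem without the coprimality
assumption. The second statement in \eqref{toda} holds for every type. The
first holds for every type in which Thomas's invariants are defined for all
$k$, and it is false in general.

\subsection{Main results}
Write
\[
\cR=\Q\bigl[q^{\pm1},\,(1-q^m)^{-1}:m\geq1\bigr]\subset\Q(\!(q)\!)
\]
for the ring of rational functions whose poles in $\C^\times$ are roots of
unity. Let $\DT^{\mathrm{sl}}_\alpha(q)$ be the series of Joyce--Song
invariants for slope stability. Our first result is proved in
Section~\ref{sec:slope}.

\begin{thm}\label{thm:slope}
For every type $\alpha=(r,D,\beta)$ with $r\geq1$, the series
\[
\mathsf R_\alpha(q)=\DT^{\mathrm{sl}}_\alpha(q)\big/\M((-1)^rq)^{re}
\]
lies in $\cR$. As rational functions,
$\mathsf R_{(r,D,\beta)}(q)=\mathsf R_{(r,-D,\beta)}(q^{-1})$.
\end{thm}

The series $\PT_\alpha(q)$ counts PT-semistable two-term complexes, in the
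sense of Definitions~\ref{def:PTobjects} and~\ref{def:PTinvariants}. For
coprime rank and degree it is the series in \eqref{toda}. The next two
results are proved in Section~\ref{sec:rational}.

\begin{thm}\label{thm:PT}
For every type $\alpha$ of positive rank, $\PT_\alpha(q)\in\cR$.
\end{thm}

\begin{thm}\label{thm:DT}
Let $\alpha$ be a type of rank $r\geq1$ such that every Gieseker semistable
sheaf of type $\alpha$ is stable. Then
\[
\DT_\alpha(q)=\M((-1)^rq)^{re}\cdot\PT_\alpha(q).
\]
In particular, $\DT_\alpha(q)/\M((-1)^rq)^{re}$ is rational.
\end{thm}

For example, Theorem~\ref{thm:DT} applies to sheaves with $c_1=0$ and
$c_2\cdot H$ prime to the rank (Corollary~\ref{cor:numerical}). In
Section~\ref{sec:applications} we show that its hypothesis cannot be removed.

\begin{thm}\label{thm:counter}
If $e\neq0$, then $\DT_{(2,0,0)}(q)/\M(q)^{2e}$ is transcendental over
$\C(q)$.
\end{thm}

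\begin{remark}
The results differ for the following reason. Refining slope stability by the
linear term of the Hilbert polynomial changes the series by Lie brackets,
and these preserve the shape $\M((-1)^rq)^{re}\cdot\cR$. Refining further by
the constant term introduces brackets summed over polyhedral cones. Such sums
preserve $\cR$, which suffices on the PT side. They do not commute with
multiplication by the MacMahon factor.
\end{remark}

\subsection{Previous work on rationality}
The method of Section~\ref{sec:slope} is to cross all walls defined by
one-dimensional sheaves and then apply derived duality. It is due to Toda and
Bridgeland \cite{T1,Br1,T3}. We apply it to the logarithm of the category of
all semistable sheaves of one slope, so that all ranks are treated together.
Higher rank PT stability was introduced and studied by Bayer and Lo
\cite{Ba,Lo}.

Toda \cite{T2} and Stoppa \cite{St} computed higher rank counts of D0--D6
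bound states, for a different stability condition. Toda's rank two formula
already contains products of MacMahon series truncated to a cone, as does our
formula \eqref{ranktwo}.

Feyzbakhsh--Thomas \cite{FT} express each higher rank DT invariant as a
universal polynomial in rank one invariants, assuming a Bogomolov--Gieseker
type inequality. Li--Liu--Perry--Zhao \cite{LLPZ} have made this
unconditional. The polynomial depends on the class, and we know of no way to
deduce rationality from it. In rank one, rationality has been extended to
orbifolds \cite{BCR}, and to superpositive curve classes on other $3$-folds
\cite{AJ}. To our knowledge, \eqref{toda} was the most general rationality
result for these series in higher rank.

\subsection*{Conventions}
A Calabi--Yau $3$-fold is smooth and projective over $\C$, with trivial
canonical bundle and $H^1(X,\OO_X)=0$. Chern characters are taken in rational
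cohomology. We write $\Coh_0$ and $\Coh_{\leq1}$ for the categories of
sheaves on $X$ of dimension zero and at most one. All subcategories are full
and contain the zero object. The derived dual is $E^\vee$ and the ordinary
dual is $E^*$. For a pure one-dimensional sheaf $G$ we put
$G^{\mathrm D}=\lExt^2(G,\OO_X)$. Then $G^\vee=G^{\mathrm D}[-2]$ and
$\chi(G^{\mathrm D})=-\chi(G)$, and $G\mapsto G^{\mathrm D}$ preserves
semistability. We abbreviate Harder--Narasimhan to HN.

\section{Tools for the proofs}\label{sec:tools}

By Riemann--Roch, the Euler form on classes is
\begin{equation}\label{euler}
\chi(v,v')=r'k-rk'+D\cdot\beta'-D'\cdot\beta .
\end{equation}
If $Q\in\Coh_{\leq1}$ has curve class $b$ and Euler characteristic $m$, then
$v(Q[-1])=(0,0,b,m)$.

\subsection{Sheaves and two-term complexes}
For an object of positive rank, put
\[
\mu=\frac{D\cdot H^2}{r},\qquad
\lambda=-\frac{\beta\cdot H}{r},\qquad
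\kappa=\frac kr .
\]
Reduced Hilbert polynomials are ordered as the triples
$(\mu,\lambda,-\kappa)$, lexicographically.

Fix a value $\mu\in\Q$. Let $\cS$ be the category of torsion free slope
semistable sheaves of slope $\mu$. For $\lambda\in\Q$, let
$\cS_\lambda\subset\cS$ consist of the sheaves all of whose Gieseker HN
factors have invariants $(\mu,\lambda)$. These are the torsion free sheaves
with invariants $(\mu,\lambda)$ that are semistable in $\Coh(X)/\Coh_0$,
cf.~\cite[Sec.~1.6]{HL}. We use the following standard properties.
\begin{itemize}
\item The categories $\cS$ and $\cS_\lambda$ are closed under extensions.
\item Let $E\subset E'$ be torsion free. If $E'/E\in\Coh_{\leq1}$, then
$E\in\cS$ if and only if $E'\in\cS$. If $E'/E\in\Coh_0$, the same holds for
$\cS_\lambda$.
\item A morphism in $\cS_\lambda$ has kernel in $\cS_\lambda$. Its cokernel
has zero-dimensional torsion, and lies in $\cS_\lambda$ modulo torsion.
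\end{itemize}

Let $\Coh_{>\mu}$ be the category generated under extensions by torsion
sheaves and by semistable sheaves of slope $>\mu$. Let $\Coh_{\leq\mu}$ be
generated by the torsion free semistable sheaves of slope $\leq\mu$. As in
\cite{T3}, we work in the tilted heart
\[
\cA=\langle\Coh_{\leq\mu},\ \Coh_{>\mu}[-1]\rangle\subset D^b(X).
\]

\begin{lemma}\label{lem:serre}
The subcategory $\Coh_{\leq1}[-1]\subset\cA$ is closed under subobjects and
quotients. For $E\in\cA$, the subobjects of $E$ lying in $\Coh_{\leq1}[-1]$
satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
An exact sequence $0\to A\to Q[-1]\to B\to0$ in $\cA$ gives $H^0(A)=0$ and
\[
0\to H^0(B)\to H^1(A)\to Q\to H^1(B)\to0 .
\]
The sheaves $H^0(B)\in\Coh_{\leq\mu}$ and $H^1(A)\in\Coh_{>\mu}$ have the
same rank and degree. Hence $H^0(B)=0$, which proves the first claim.

If $Q[-1]\subset E$ has quotient $E_Q$, there is an exact sequence
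\begin{equation}\label{les}
0\to H^0(E)\to H^0(E_Q)\to Q\to H^1(E)\to H^1(E_Q)\to0 .
\end{equation}
The sheaf $H^0(E_Q)$ is torsion free and agrees with $H^0(E)$ in codimension
one, so it embeds canonically in $H^0(E)^{**}$. Along an ascending chain of
subobjects $Q[-1]$, these subsheaves of $H^0(E)^{**}$ stabilise. So do the
images of the sheaves $Q$ in $H^1(E)$. By \eqref{les}, the chain stabilises.
\end{proof}

Define an additive function on classes by
\[
w(v)=\beta\cdot H+r\Bigl(1+\frac{\mu^2}{2H^3}\Bigr).
\]
The Bogomolov inequality and the Hodge index theorem give $w(E)\geq\rk E$ for
$E\in\cS$.

\begin{lemma}\label{lem:bounded}
Fix a number $W$. The sheaves $E\in\cS$ with $w(E)\leq W$ have finitely many
types, and their invariants $k$ are bounded below. Those of a given class
form a bounded family.
\end{lemma}

\begin{proof}
Put $R=E^{**}$ and $Q=R/E$. Then $v(E)=v(R)+v(Q[-1])$, so both $w(R)$ and the
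degree of $Q$ are at most $W$. Reflexive slope semistable sheaves of given
rank and degree, with $\ch_2\cdot H$ bounded below, form a bounded family
\cite[Thm.~4.4]{La}. So $R$ varies in a bounded family. There are finitely
many effective curve classes of degree at most $W$, hence finitely many
types.

There are integers $a,l$ depending only on $W$ such that $R(aH)$ is generated
by $l$ sections. Thus $Q(aH)$ is filtered by at most $l$ structure sheaves of
subschemes of dimension at most one and degree at most $W$. The arithmetic
genus of such a subscheme is bounded above in terms of $W$. Therefore
$\chi(Q)$ is bounded below, and so is $k(E)$. The last claim follows because
Quot schemes are of finite type.
\end{proof}

\subsection{PT-semistable objects}
Let $\cD_\lambda\subset\cA$ consist of the objects $E$ with
$H^0(E)\in\cS_\lambda$ and $H^1(E)\in\Coh_0$.

\begin{lemma}\label{lem:abelian}
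The category $\cD_\lambda$ is closed under extensions, kernels and cokernels
in $\cA$, and it is noetherian.
\end{lemma}

\begin{proof}
If $E$ is an extension of $E''$ by $E'$, both in $\cD_\lambda$, then $H^0(E)$
is an extension of a finite colength subsheaf of $H^0(E'')$ by $H^0(E')$.
Also $H^1(E)$ is zero-dimensional. So $E\in\cD_\lambda$.

Let $f$ be a morphism in $\cD_\lambda$, with cone $C$ and with kernel $K$ and
cokernel $K'$ in $\cA$. Then $H^0(K)=\ker H^0(f)$ lies in $\cS_\lambda$, the
sheaf $H^1(K')=H^1(C)$ is zero-dimensional, and
\[
0\to H^1(K)\to H^0(C)\to H^0(K')\to0
\]
is the decomposition of $H^0(C)$ for the torsion pair
$(\Coh_{>\mu},\Coh_{\leq\mu})$. The sheaf $H^0(C)$ contains the cokernel of
$H^0(f)$ with finite colength. So its torsion is zero-dimensional and its
torsion free quotient lies in $\cS_\lambda$. These two sheaves are therefore
$H^1(K)$ and $H^0(K')$, and $K,K'\in\cD_\lambda$.

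In an ascending chain $E_1\subset E_2\subset\cdots\subset E$ in
$\cD_\lambda$, the rank is constant from some index $i$ on. For $j\geq i$ the
subobjects $E_j/E_i$ of $E/E_i$ lie in $\Coh_0[-1]$, and
Lemma~\ref{lem:serre} applies.
\end{proof}

A nonzero object of rank zero in $\cD_\lambda$ has $k>0$, and we give it slope
$\kappa=+\infty$. Since $\cD_\lambda$ is noetherian and the rank is integer
valued, HN filtrations for $\kappa$ exist \cite[Prop.~4.10]{MS}. The objects
without a factor of slope $+\infty$ form the category
\[
\cP_\lambda=\{E\in\cD_\lambda\mid\Hom(\Coh_0[-1],E)=0\}.
\]

\begin{definition}\label{def:PTobjects}
An object of positive rank is \emph{PT-semistable} if it lies in
$\cD_\lambda$, for its own values of $\mu$ and $\lambda$, and is
$\kappa$-semistable there.
\end{definition}

If $\gcd(r,D\cdot H^2)=1$, an object of $\cD_\lambda$ has no subobject of
intermediate rank. The PT-semistable objects are then the objects of the
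categories $\cP_\lambda$, which are those counted in \cite{T3}.

\subsection{Hall algebras and integration maps}
Let $\cT_{\geq}\subset\Coh_{\leq1}$ be generated under extensions by $\Coh_0$
and the semistable one-dimensional sheaves with $\chi\geq0$. Define $\cT_{>}$
in the same way, with $\chi>0$. Both categories are closed under quotients.

Let $\Sigma$ be the monoid of classes of objects $E\oplus Q[-1]$, with
$E\in\cS$ and $Q\in\cT_\geq$. Every nonzero class in $\Sigma$ either has
$w\geq1$ or equals $(0,0,0,m)$ with $m\geq1$. By Lemma~\ref{lem:bounded}, the
classes in $\Sigma$ with $w\leq W$ have finitely many types and have $k$
bounded below. So a class has only finitely many decompositions into nonzero
elements of $\Sigma$.

Let $H(\cA)=\bigoplus_vH_v$ be the motivic Hall algebra of $\cA$, with
rational coefficients \cite{Br2}, \cite[Sec.~2]{T3}. In a product $a\star b$,
the subobject is taken from $a$. We work in the completion
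$\prod_{v\in\Sigma}H_v$, where exponentials and logarithms converge.

Let $\cW\subset\cA$ be a subcategory with classes in $\Sigma$, whose objects
of each class form a constructible substack of finite type. It defines
elements
\[
1_\cW\qquad\text{and}\qquad\epsilon(\cW)=\log1_\cW .
\]
All categories below satisfy this condition. Indeed, in each class they are
obtained from bounded families of semistable sheaves by finitely many unions,
complements and images of stacks of extensions. We have
$1_\cW=1_{\cW_1}\star1_{\cW_2}$ whenever $\cW$ consists of the extensions of
objects of $\cW_2$ by objects of $\cW_1$ and $\Hom(\cW_1,\cW_2)=0$.

Let $\mathfrak g=\prod_{v\in\Sigma}\Q\,x^v$ be the Lie algebra with bracket
\begin{equation}\label{bracket}
[x^v,x^{v'}]=(-1)^{\chi(v,v')}\chi(v,v')\,x^{v+v'}.
\end{equation}
We use three known results.

\begin{enumerate}
\item[(H1)] Let $\hh$ consist of the elements $a$ such that each homogeneous
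component of $(\LL-1)a$ is regular in the sense of \cite{Br2}, that is, a
combination of classes of varieties over the moduli stack. Then $\hh$ is
closed under commutators. Taking the Euler characteristic of $(\LL-1)a$,
weighted by the Behrend function of the stack, defines a graded Lie algebra
homomorphism $\Psi\colon\hh\to\mathfrak g$. See
\cite[Thms.~5.1 and 5.2]{Br2}, and \cite[Sec.~2]{T3} for the heart $\cA$.

\item[(H2)] We have $\epsilon(\cW)\in\hh$ if $\cW=\cS$, or if $\cW[1]$ is the
category of semistable sheaves in $\Coh_{\leq1}$ of one slope. This is
Joyce's no-poles theorem \cite[Thm.~8.7]{J}; see also \cite{BeRo}.

\item[(H3)] For the second kind of category in (H2), write
$\Psi(\epsilon(\cW))=-\sum\N_{m,b}\,x^{(0,0,b,m)}$. The same definition gives
$\N_{m,b}$ for all $m\in\Z$ when $b\neq0$. Tensoring by $\OO_X(H)$ and
dualising give
\[
\N_{m+b\cdot H,\,b}=\N_{m,b}=\N_{-m,b}\qquad(b\neq0).
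\]
Moreover $\N_{m,0}=-e\sum_{d\mid m}d^{-2}$ for $m\geq1$. See
\cite[Secs.~6.3 and 6.4]{JS} and \cite{Br1}.
\end{enumerate}

When $\epsilon(\cW)\in\hh$, we put $\ZZ(\cW)=-\Psi(\epsilon(\cW))$. Writing
$x^{(\alpha,k)}=q^kx^\alpha$, we expand
\[
\ZZ(\cW)=\sum_\alpha\ZZ_\alpha(\cW)\,x^\alpha,\qquad
\ZZ_\alpha(\cW)\in\Q(\!(q)\!).
\]
By definition, $\DT^{\mathrm{sl}}_\alpha=\ZZ_\alpha(\cS)$. The next lemma is
the form of the Joyce--Song wall-crossing formula that we need.

\begin{lemma}\label{lem:factor}
Let $s$ be a real function on classes of positive rank. Suppose that $1_\cW$
is the product of elements $1_{\cW_t}$ in decreasing order of $t$, where the
nonzero objects of $\cW_t$ have positive rank and $s=t$, and $\cW_t$ is closed
under extensions. If $\epsilon(\cW)\in\hh$, then $\epsilon(\cW_t)\in\hh$ for
all $t$. Let $z_v$ be the component of $\ZZ(\cW_{s(v)})$ in class $v$. Then
\begin{equation}\label{wallcrossing}
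\ZZ(\cW)=\sum_vz_v+\sum_{j\geq2}\ \sum_{v_1,\dots,v_j}
u(v_1,\dots,v_j)\,[z_{v_1},[z_{v_2},\dots,z_{v_j}]\cdots],
\end{equation}
where $u(v_1,\dots,v_j)\in\Q$ depends only on the equalities and inequalities
among $s(v_1),\dots,s(v_j)$.
\end{lemma}

\begin{proof}
Apply the Baker--Campbell--Hausdorff formula, in Dynkin's form, to the ordered
product of the elements $\exp\epsilon(\cW_t)$. It expresses $\epsilon(\cW)$ as
$\sum_t\epsilon(\cW_t)$ plus iterated brackets, whose coefficients depend
only on the relative order of the indices $t$. In a class of rank $r$, the
brackets involve only classes of smaller rank. By induction on $r$, all
components of $\epsilon(\cW_t)$ lie in $\hh$. Now apply $-\Psi$.
\end{proof}

Grouping the Gieseker HN factors by their value of $\lambda$, we may apply the
lemma to $\cS$ with $s=\lambda$. This gives $\epsilon(\cS_\lambda)\in\hh$. We
may then apply it to $\cS_\lambda$ with $s=-\kappa$. The factors are the
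categories of Gieseker semistable sheaves, and $z_v=\DT(v)x^v$ is the
definition of the Joyce--Song invariants. When semistable sheaves of class $v$
are stable, $\DT(v)$ is Thomas's invariant, by Behrend's theorem \cite{Be}.

\section{Rationality for slope stability}\label{sec:slope}

The goal of this section is to prove Theorem~\ref{thm:slope}.

\subsection{The Hall algebra identity}
Let $(\cS',\cT)$ be one of the pairs
\[
(\cS,\cT_\geq),\qquad(\cS,\cT_>),\qquad(\cS_\lambda,\Coh_0).
\]
Define extension closed subcategories of $\cA$ by
\[
\cB=\{E\mid H^0(E)\in\cS',\ H^1(E)\in\cT\},\qquad
\cL=\{E\in\cB\mid\Hom(\cT[-1],E)=0\}.
\]
In the first two cases we write $\cL_\geq$ and $\cL_>$ for $\cL$. In the third
case $\cL=\cP_\lambda$.

\begin{prop}\label{prop:hall}
We have $1_{\cS'}\star1_{\cT[-1]}=1_{\cT[-1]}\star1_\cL$. Moreover
$\epsilon(\cL)\in\hh$, and
\begin{equation}\label{conjugate}
\ZZ(\cS')=\exp\Bigl(-\ad\sum\N_{m,b}\,x^{(0,0,b,m)}\Bigr)\,\ZZ(\cL),
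\end{equation}
where the sum runs over the classes of nonzero semistable sheaves in $\cT$.
\end{prop}

\begin{proof}
The sequences $0\to H^0(E)\to E\to H^1(E)[-1]\to0$ show that
$1_\cB=1_{\cS'}\star1_{\cT[-1]}$.

By Lemma~\ref{lem:serre}, an object $E\in\cB$ has a maximal subobject $Q[-1]$
in $\cT[-1]$. By \eqref{les}, the quotient $E_Q$ lies in $\cB$. The image of
a map from $\cT[-1]$ to $E_Q$ lies in $\cT[-1]$, and so does the preimage of
that image in $E$. By maximality the map is zero, so $E_Q\in\cL$. Conversely,
\eqref{les} shows that an extension of an object of $\cL$ by an object of
$\cT[-1]$ lies in $\cB$. Hence $1_\cB=1_{\cT[-1]}\star1_\cL$.

By the HN filtration in $\Coh_{\leq1}$, the Baker--Campbell--Hausdorff formula
and (H2), we have $\epsilon(\cT[-1])\in\hh$. The Euler form vanishes on pairs
of classes $(0,0,b,m)$, so
\[
\Psi(\epsilon(\cT[-1]))=-\sum\N_{m,b}\,x^{(0,0,b,m)}.
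\]
Logarithms commute with conjugation. Therefore
$\epsilon(\cL)=\exp(-\ad\epsilon(\cT[-1]))\,\epsilon(\cS')$, which lies in
$\hh$. Applying $-\Psi$ gives \eqref{conjugate}.
\end{proof}

By \eqref{euler}, the Euler pairing of $(0,0,b,m)$ with $(r,D,\beta,k)$ is
$rm-D\cdot b$. We also have
\begin{equation}\label{logM}
\log\M(q)=\sum_{m\geq1}c_mq^m,\qquad c_m=m\sum_{d\mid m}d^{-2}.
\end{equation}
By (H3), the terms with $b=0$ in \eqref{conjugate} therefore act as the Lie
algebra automorphism
\[
\Theta\colon\ f(q)\,x^\alpha\longmapsto\M((-1)^rq)^{re}f(q)\,x^\alpha
\]
of $\mathfrak g$. In particular,
\begin{equation}\label{theta}
\ZZ(\cS_\lambda)=\Theta\,\ZZ(\cP_\lambda).
\end{equation}

\subsection{Duality}
In this subsection we display the dependence of the categories on $\mu$.

\begin{lemma}\label{lem:dual}
The derived dual is an anti-equivalence from $\cL_\geq(\mu)$ to
$\cL_>(-\mu)$. It sends the class $(r,D,\beta,k)$ to $(r,-D,\beta,-k)$.
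\end{lemma}

\begin{proof}
Let $\mathscr U(\mu)$ consist of the complexes $E$ with cohomology in degrees
$0$ and $1$ such that $H^0(E)\in\cS(\mu)$, $H^1(E)\in\Coh_{\leq1}$ and
$\Hom(\Coh_0[-1],E)=0$. We first show that duality maps $\mathscr U(\mu)$ to
$\mathscr U(-\mu)$. Consider the triangle
\[
H^1(E)^\vee[1]\to E^\vee\to H^0(E)^\vee .
\]
It shows that $E^\vee$ has cohomology in degrees $0,1,2$, and that
$H^1(E^\vee)\in\Coh_{\leq1}$. It also shows that $H^0(E^\vee)$ is a subsheaf
of $H^0(E)^*$ with quotient in $\Coh_{\leq1}$, so $H^0(E^\vee)\in\cS(-\mu)$.

To see that $H^2(E^\vee)=0$ we argue as in \cite[Sec.~4.1]{BR}. Otherwise
there is a nonzero map $E^\vee\to\OO_x[-2]$ for some point $x$. Its dual is a
nonzero map $\OO_x[-1]\to E$, which is excluded. Finally,
$\Hom(\OO_x[-1],E^\vee)=\Hom(E,\OO_x[-2])=0$. Thus
$E^\vee\in\mathscr U(-\mu)$.

An object $E\in\mathscr U(\mu)$ lies in $\cL_\geq(\mu)$ if and only if, for
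every semistable one-dimensional sheaf $G$,
\[
\Hom(G[-1],E)=0\ \text{ when }\chi(G)\geq0,\qquad
\Hom(E,G[-1])=0\ \text{ when }\chi(G)<0 .
\]
The category $\cL_>$ has the same description, with the conditions
$\chi(G)>0$ and $\chi(G)\leq0$. Since $(G[-1])^\vee=G^{\mathrm D}[-1]$ and
$\chi(G^{\mathrm D})=-\chi(G)$, duality exchanges the two descriptions. The
statement about classes follows from Serre duality.
\end{proof}

\begin{corollary}\label{cor:L}
The series $\ZZ_\alpha(\cL_\geq)$ and $\ZZ_\alpha(\cL_>)$ are Laurent
polynomials, and
\[
\ZZ_{(r,D,\beta)}(\cL_\geq(\mu))(q)=\ZZ_{(r,-D,\beta)}(\cL_>(-\mu))(q^{-1}).
\]
\end{corollary}

\begin{proof}
The element $(1_\cL-1)^{\star j}$ is the class of the stack of filtrations
with $j$ nonzero factors in $\cL$. Short exact sequences in a heart are the
exact triangles with terms in that heart. So duality identifies these stacks
for $\cL_\geq(\mu)$ and $\cL_>(-\mu)$, reversing the order of the factors. It
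therefore carries $\epsilon(\cL_\geq(\mu))$ to $\epsilon(\cL_>(-\mu))$.

The stacks of objects of the two hearts are open in the stack of complexes
without negative self-extensions. Duality is an automorphism of this stack, so
it preserves the Behrend function. This proves the identity. Its left side has
exponents bounded below and its right side has exponents bounded above, so
both are Laurent polynomials.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slope}}
For a nonzero effective curve class $b$, put
\[
f_{r,D,b}(m)=(-1)^{rm-D\cdot b-1}(rm-D\cdot b)\,\N_{m,b},
\]
and
\[
A^{\geq}_{r,D,b}(q)=\sum_{m\geq0}f_{r,D,b}(m)q^m,\qquad
A^{>}_{r,D,b}(q)=\sum_{m>0}f_{r,D,b}(m)q^m .
\]
Take the part of \eqref{conjugate} with given $(r,D)$ and divide by
$\M((-1)^rq)^{re}$. For either symbol $\bullet\in\{\geq,>\}$ we obtain
\begin{equation}\label{product}
\sum_\beta\mathsf R_{(r,D,\beta)}(q)\,t^\beta
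=\exp\Bigl(\sum_{b>0}A^\bullet_{r,D,b}(q)\,t^b\Bigr)\cdot
\sum_\beta\ZZ_{(r,D,\beta)}(\cL_\bullet)\,t^\beta .
\end{equation}
By (H3), the function $f_{r,D,b}$ is a quasi-polynomial on $\Z$, so
$A^\bullet_{r,D,b}\in\cR$. Only finitely many terms contribute to each power
of $t$ in \eqref{product}. By Corollary~\ref{cor:L}, we conclude that
$\mathsf R_\alpha\in\cR$.

For any quasi-polynomial $f$, the series $\sum_{m\geq0}f(m)q^m$ and
$-\sum_{m<0}f(m)q^m$ are expansions of the same rational function. By (H3) we
have $f_{r,-D,b}(-m)=-f_{r,D,b}(m)$. Hence
\[
A^{\geq}_{r,D,b}(q)=A^{>}_{r,-D,b}(q^{-1})
\]
as rational functions. Now compare \eqref{product} for $(r,D)$ and the symbol
$\geq$ with \eqref{product} for $(r,-D)$ and the symbol $>$. By
Corollary~\ref{cor:L}, the substitution $q\mapsto q^{-1}$ takes one to the
other. This proves the functional equation.\qed

\section{Rationality for PT and Gieseker stability}\label{sec:rational}

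In this section we prove Theorems~\ref{thm:PT} and~\ref{thm:DT}. We refine
slope stability in two steps.

\subsection{The linear term of the Hilbert polynomial}

\begin{prop}\label{prop:truncated}
For every $\lambda$ and every type $\alpha$, we have
$\ZZ_\alpha(\cP_\lambda)\in\cR$. Equivalently,
$\ZZ_\alpha(\cS_\lambda)\in\M((-1)^rq)^{re}\cdot\cR$.
\end{prop}

\begin{proof}
Let $\vartheta=q\,d/dq$, and put $c=D\cdot\beta'-D'\cdot\beta$, an integer.
Equations \eqref{euler} and \eqref{bracket} give
\[
[f\,x^\alpha,\ g\,x^{\alpha'}]
=(-1)^c\bigl(r'\,\vartheta F\cdot G-r\,F\cdot\vartheta G+c\,FG\bigr)\,
x^{\alpha+\alpha'},
\]
where $F(q)=f((-1)^{r'}q)$ and $G(q)=g((-1)^rq)$. The ring $\cR$ is stable
under $\vartheta$ and under $q\mapsto-q$. So brackets of elements with
coefficients in $\cR$ again have coefficients in $\cR$.

Apply Lemma~\ref{lem:factor} to $\cS$ with $s=\lambda$. The coefficients $u$
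then depend only on the types of the $v_i$, so we may sum over each $k_i$
inside the brackets. Next apply the Lie algebra automorphism $\Theta^{-1}$.
Put $p_\alpha=\ZZ_\alpha(\cP_{\lambda(\alpha)})\,x^\alpha$. By \eqref{theta},
the result is
\[
\mathsf R_\alpha\,x^\alpha=p_\alpha+\sum_{j\geq2}\
\sum_{\alpha_1+\dots+\alpha_j=\alpha}
u(\alpha_1,\dots,\alpha_j)\,
[p_{\alpha_1},[p_{\alpha_2},\dots,p_{\alpha_j}]\cdots].
\]
The sum is finite by Lemma~\ref{lem:bounded}, and each $\alpha_i$ has smaller
rank than $\alpha$. The claim follows from Theorem~\ref{thm:slope} by
induction on the rank.
\end{proof}

\subsection{The constant term: proof of Theorem \ref{thm:PT}}
We have $\epsilon(\cP_\lambda)\in\hh$ by Proposition~\ref{prop:hall}. The HN
filtrations for $\kappa$ allow us to apply Lemma~\ref{lem:factor} to
$\cP_\lambda$ with $s=\kappa$. The factors are the categories of
PT-semistable objects with given $(\mu,\lambda,\kappa)$.

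\begin{definition}\label{def:PTinvariants}
The \emph{generalised PT invariants} are defined by $z_v=\PT(v)\,x^v$ for this
factorisation. We put $\PT_\alpha(q)=\sum_k\PT(\alpha,k)\,q^k$.
\end{definition}

This is the Joyce--Song definition, applied to PT-semistable objects. When
$\gcd(r,D\cdot H^2)=1$, it gives the Behrend weighted Euler characteristic of
their moduli space, as in \cite{T3}.

\begin{lemma}\label{lem:cones}
Let $\sum_ka_i(k)q^k\in\cR$ for $1\leq i\leq j$. Let $f$ be a
quasi-polynomial on $\Z^j$, and let $\Pi\subset\Z^j$ be defined by finitely
many linear equations and inequalities with rational coefficients. Then
\[
\sum_{(k_1,\dots,k_j)\in\Pi}f(k_1,\dots,k_j)\,
a_1(k_1)\cdots a_j(k_j)\,q^{k_1+\dots+k_j}\in\cR .
\]
\end{lemma}

\begin{proof}
There is an integer $K>0$ such that each $a_i(k)$ vanishes for $k<-K$ and is a
quasi-polynomial for $k\geq K$. Split the sum according to whether each $k_i$
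equals a given integer in $[-K,K)$ or is at least $K$. Split it further into
congruence classes. On each piece, the coefficient of $q^{k_1+\dots+k_j}$ is
a polynomial in the $k_i$.

Each piece is the set of points of a translated lattice in a rational
polyhedron, and it lies in a translate of $\Z_{\geq0}^j$. Such a set is a
finite disjoint union of sets
$y_0+\Z_{\geq0}y_1+\dots+\Z_{\geq0}y_l$, with
$y_1,\dots,y_l\in\Z_{\geq0}^j$ linearly independent \cite{ES}. The sum over
one of these is a Laurent polynomial divided by powers of the factors
$1-q^{|y_i|}$, where $|y_i|>0$ is the sum of the coordinates of $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PT}]
We use induction on the rank of $\alpha$. Take the component of type $\alpha$
in \eqref{wallcrossing}, for $\cW=\cP_\lambda$ and $s=\kappa$. It writes
$\ZZ_\alpha(\cP_\lambda)-\PT_\alpha$ as a finite sum. The sum is indexed by the
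decompositions $\alpha=\alpha_1+\dots+\alpha_j$ with $j\geq2$, together with
the equalities and inequalities among $k_1/r_1,\dots,k_j/r_j$.

For each index, these conditions define a set $\Pi$ as in
Lemma~\ref{lem:cones}, on which $u$ is constant. By \eqref{euler} and
\eqref{bracket}, the iterated bracket contributes a quasi-polynomial in the
$k_i$ times $\prod_i\PT(\alpha_i,k_i)$. Each $\PT_{\alpha_i}$ lies in $\cR$ by
induction. So Lemma~\ref{lem:cones} gives
$\ZZ_\alpha(\cP_\lambda)-\PT_\alpha\in\cR$, and
Proposition~\ref{prop:truncated} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:DT}}
Let $\mu$ and $\lambda$ be the invariants of $\alpha$. We claim that $\alpha$
is not a sum of two or more types of nonzero sheaves in $\cS_\lambda$.

Suppose that it is, and choose a decomposition
$\alpha=\alpha_1+\dots+\alpha_j$ with $j\geq2$ maximal. Every sheaf in
$\cS_\lambda$ of type $\alpha_i$ is then Gieseker semistable, since otherwise
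its HN filtration would refine the decomposition. Pick $E_i\in\cS_\lambda$ of
type $\alpha_i$. For a large integer $K$, choose subsheaves $E_i'\subset E_i$
of finite colength with $k(E_i')=r_iK$. They lie in $\cS_\lambda$ and have
type $\alpha_i$, so they are Gieseker semistable. They also have the same
reduced Hilbert polynomial. Their direct sum is strictly semistable of type
$\alpha$, contrary to the hypothesis. This proves the claim.

A nonzero object $E\in\cP_\lambda$ has the same type as
$H^0(E)\in\cS_\lambda$. By the claim, no bracket contributes to
\eqref{wallcrossing} in type $\alpha$, either for $\cS_\lambda$ or for
$\cP_\lambda$. Hence $\DT_\alpha=\ZZ_\alpha(\cS_\lambda)$ and
$\PT_\alpha=\ZZ_\alpha(\cP_\lambda)$. The theorem follows from \eqref{theta}
and Theorem~\ref{thm:PT}.\qed

\section{Special cases}\label{sec:applications}

\subsection{Vanishing first Chern class}
The integer $d(\alpha)=\chi(E)-\chi(E(-H))$ depends only on the type $\alpha$
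of $E$.

\begin{corollary}\label{cor:numerical}
Both statements in \eqref{toda} hold if $\gcd(r,D\cdot H^2,d(\alpha))=1$. In
particular, they hold if $D=0$ and $\gcd(r,\beta\cdot H)=1$.
\end{corollary}

\begin{proof}
A strictly semistable sheaf of type $\alpha$ has a subsheaf of rank $r'$, with
$0<r'<r$, and with the same reduced Hilbert polynomial. The three integers
$r$, $D\cdot H^2$ and $d(\alpha)$ then remain integers after multiplication by
$r'/r$, which contradicts the hypothesis. So Theorem~\ref{thm:DT} applies. If
$D=0$, Riemann--Roch gives $d(\alpha)\equiv-\beta\cdot H$ modulo $r$.
\end{proof}

\subsection{A transcendental series}
We now prove Theorem~\ref{thm:counter}. Take $\mu=\lambda=0$. Let $h\geq1$ be
the number of numerically trivial line bundles on $X$, which is finite since
$H^1(X,\OO_X)=0$. Write $\M(q)^e=\sum_ia_iq^i$, and put
\[
\mathsf G(q)=\M(q)^{-2e}\sum_{i,j\geq0}|i-j|\,a_ia_j\,q^{i+j}.
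\]

\begin{lemma}
We have
\begin{equation}\label{ranktwo}
\frac{\DT_{(2,0,0)}(q)}{\M(q)^{2e}}
=\ZZ_{(2,0,0)}(\cP_0)-\frac{h^2}{4}\,\mathsf G(q).
\end{equation}
\end{lemma}

\begin{proof}
A rank one sheaf in $\cS_0$ has the form $I_Y\otimes L$, with $\dim Y\leq1$.
Writing $D=c_1(L)$, we have $D\cdot H^2=0$ and $D^2\cdot H=2[Y]\cdot H$. By the
Hodge index theorem, $L$ is numerically trivial and $Y$ is zero-dimensional.
So $(1,0,0)$ is the only type of rank one in $\cS_0$. The moduli space in
class $v_i=(1,0,0,i)$ consists of $h$ copies of $\Hilb^iX$. By \cite{BF},
\[
\DT(v_i)=h\,(-1)^ia_i .
\]

In the Gieseker factorisation of $1_{\cS_0}$, the class $v_i$ comes before
$v_j$ when $i<j$. The quadratic term of the Baker--Campbell--Hausdorff formula
is half the commutator, and $\chi(v_i,v_j)=i-j$. Therefore
\[
\ZZ_{(2,0,0)}(\cS_0)=\DT_{(2,0,0)}(q)
-\frac12\sum_{i<j}(-1)^{i-j}(i-j)\,\DT(v_i)\DT(v_j)\,q^{i+j}.
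\]
Substitute the values of $\DT(v_i)$, divide by $\M(q)^{2e}$ and use
\eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
By \eqref{ranktwo} and Proposition~\ref{prop:truncated}, it suffices to show
that $\mathsf G$ is transcendental. This series converges in the unit disc.
For $n\in\Z$, Fej\'er's identity reads
\[
|n|=\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos n\theta}{1-\cos\theta}\,d\theta .
\]
For real $q\in(-1,1)$ it gives
\begin{equation}\label{fejer}
\mathsf G(q)=\frac1{2\pi}\int_0^{2\pi}
\frac{1-\exp\ell(q,\theta)}{1-\cos\theta}\,d\theta ,
\end{equation}
where, by \eqref{logM},
\[
\ell(q,\theta)=2e\log\frac{|\M(q\exp(\sqrt{-1}\,\theta))|}{\M(q)}
=-2e\sum_{m\geq1}c_mq^m(1-\cos m\theta).
\]
Note that $m\leq c_m\leq2m$. Let $s\in(0,1)$, and take $q=s$ if $e<0$ and
$q=-s$ if $e>0$. Below, $C_1,C_2,C_3$ are positive constants depending only on
$e$.

We have $1-\exp\ell\leq|\ell|$ and $1-\cos m\theta\leq m^2(1-\cos\theta)$. So
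the integrand in \eqref{fejer} is everywhere at most
\[
2|e|\sum_mm^2c_ms^m\leq C_1(1-s)^{-4}.
\]
At $\theta=\pi$, the choice of sign of $q$ gives
\[
\ell(q,\pi)=4|e|\sum_{m\text{ odd}}c_ms^m
\geq\frac{4s(1+s^2)}{(1-s^2)^2}\geq\frac{2s}{(1-s)^2}.
\]
Moreover $|\partial\ell/\partial\theta|\leq C_2(1-s)^{-3}$. So on the interval
$|\theta-\pi|\leq(1-s)^3$ we have $\ell\geq2s(1-s)^{-2}-C_2$. We use this
bound on that interval, and the previous bound on its complement. For $s$
close to $1$, we get
\[
\mathsf G(q)\leq C_1(1-s)^{-4}
-C_3(1-s)^3\exp\Bigl(\frac{2s}{(1-s)^2}\Bigr).
\]
Thus $|\mathsf G(q)|$ grows faster than every power of $(1-s)^{-1}$ as
$s\to1$. A branch of an algebraic function grows at most like such a power.
Hence $\mathsf G$ is transcendental over $\C(q)$.
\end{proof}

\subsection{An open question}
Theorem~\ref{thm:counter} concerns a single type. We have not determined all
the types for which the normalised Gieseker series is irrational.

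\begin{question}
Suppose that $e\neq0$. Is $\DT_{(r,0,0)}(q)/\M((-1)^rq)^{re}$ transcendental
for every $r\geq2$?
\end{question}

\end{document}
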